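\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\journal{ }
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\fL{\mathfrak{L}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
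\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{Harish-Chandra modules of nonzero level for the Virasoro algebras of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a reductive group $G$ act on a smooth affine variety $X$ of dimension at least two, and let $\fL$ be the Virasoro or affine-Virasoro algebra of $X$. We show that the level of any simple $\fL$-module with finite $G$-multiplicities is a finite sum of residues along a rigid family of closed one-dimensional orbits. We then construct modules from such orbits. As a consequence, the algebra $\fL$ of an irreducible symmetric space has a simple Harish-Chandra module of nonzero level if and only if the space is neither Hermitian nor $G_2/SO_4$. For odd-dimensional spheres we find all the levels.
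\end{abstract}
\end{frontmatter}

\section{Introduction}

The ground field is $\bC$, and $U(\fl)$ stands for the enveloping algebra of a Lie algebra $\fl$. An algebraic group $H$ has Lie algebra $\fh$ and identity component $H^0$. Modules for algebraic groups are always rational. A module for a reductive group is \emph{admissible} if every simple module occurs in it with finite multiplicity.

Mathieu \cite{Ma} classified the simple Harish-Chandra modules for the Virasoro algebra. Those with nonzero central charge are highest or lowest weight modules. Classifications are now known for the affine-Virasoro algebras and related map algebras (see \cite{CLW}), for vector fields on a torus \cite{BF}, and for the higher-dimensional Virasoro and full toroidal algebras \cite{P}. In the last two algebras, which go back to \cite{EM,La}, the center is replaced by the abelian ideal of one-forms modulo exact forms. Their modules of nonzero level were constructed in \cite{EM,La,BB,B1}.

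These algebras make sense on varieties other than a torus. The modules of nonzero level constructed in \cite{La,B2}, however, are graded by a distinguished circle factor of the variety. Vector fields on the two-sphere were studied through tensor modules in \cite{BN}. On a sphere, a group or a symmetric space, the natural finiteness condition is Harish-Chandra's original one, namely finite multiplicities for a nonabelian reductive group. In this paper we ask when modules of nonzero level exist in that setting.

Let $G$ be a connected reductive group acting with finite kernel on a smooth irreducible affine variety $X$ of dimension $n\geq2$. Put
\[
A=\bC[X],\qquad W=\Der A,\qquad \Omega=\Omega^1_A,\qquad \cK=\Omega/dA.
\]
Let $\ff$ be a finite dimensional Lie algebra with an invariant symmetric form $(\,|\,)$, and let $\kappa\in\bC$. If $\kappa\neq0$, we assume that $X$ has a $G$-invariant volume form, which defines the divergence. The \emph{affine-Virasoro algebra of $X$} is $\fL=W\oplus(\ff\otimes A)\oplus\cK$ with brackets
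\begin{align*}
&[\xi,\eta]=[\xi,\eta]_W+\kappa\,(\dv\xi)\,d(\dv\eta),\qquad [\xi,b\otimes f]=b\otimes\xi(f),\qquad [\xi,\omega]=L_\xi\omega,\\
&[b\otimes f,b'\otimes g]=[b,b']\otimes fg+(b|b')f\,dg,\qquad [\ff\otimes A+\cK,\cK]=0,
\end{align*}
where $\xi,\eta\in W$, $\omega\in\cK$, $b,b'\in\ff$ and $f,g\in A$. For $\ff=0$ it is the \emph{Virasoro algebra of $X$}. The same formulas for $X=\bC^*$ give the classical algebras. Note that $\fg$ is a subalgebra of $\fL$. A \emph{Harish-Chandra module} is an $\fL$-module on which the action of $\fg$ integrates to an admissible action of $G$. On a simple one, the invariants $S(\cK)^G$ have a single generalized eigenvalue. It is given by a closed orbit $G\chi\subset\cK^*$, which we call the \emph{level}.

Our first result describes the levels, for arbitrary $G$ and $X$. If $H$ is the connected stabilizer of $\chi$, then
\[
\chi=c_1\Res_{C_1}+\cdots+c_r\Res_{C_r},
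\]
where the $C_j\cong\bC^*$ are closed $H$-orbits, and every $H$-invariant infinitesimal deformation of $\bigcup C_j$ comes from $\fg$ (Theorem \ref{level}). Larsson \cite{La} realized $\cK$ by integration along a curve. Our theorem shows that finite multiplicities force the level to have this form.

Our second result constructs modules from such curves (Theorem \ref{exist}). Together the two results settle the existence problem for symmetric spaces: \emph{the algebra $\fL$ of an irreducible symmetric space has a simple Harish-Chandra module of nonzero level if and only if the space is neither Hermitian nor $G_2/SO_4$} (Theorem \ref{symm}). In particular such modules exist on every sphere $S^n$ with $n\geq3$, but not on $S^2$. The construction uses cohomological induction, in the spirit of Penkov and Zuckerman \cite{PZ}. In the equal rank cases it also uses a $\cD$-module modelled on Lusztig's cuspidal sheaf for $\fsl_2$ \cite{Lus}. We do not list all the simple modules of a given level, and we do not treat level zero.

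Section \ref{pre} contains the definition of the level and some tools. In section \ref{red} we pass from $G$ to the stabilizer of the level, and in section \ref{lev} we describe the levels. The modules are constructed in section \ref{con}. Section \ref{sym} treats symmetric spaces, and section \ref{example} gives examples.

\section{Preliminaries}\label{pre}

We use basic invariant theory, as in \cite{PV}, without comment. We also need two theorems of Luna.

\begin{lemm}[\cite{Lu1,Lu2}]\label{luna}
\begin{enumerate}
\item If $G_1,G_2$ are reductive subgroups of a connected reductive group $G$, then the union of the closed $G_1$-orbits in $G/G_2$ contains a dense open set.
\item Let $E$ be a finite dimensional $G$-module, $Gz\subset E^*$ a closed orbit, and $\fm\subset S(E)^G$ its maximal ideal. There are compatible $G$-equivariant algebra homomorphisms $\bC[Gz]\to S(E)/\fm^kS(E)$, $k\geq1$, which split the restriction maps.
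\end{enumerate}
\end{lemm}

The second statement follows from the slice theorem, which identifies the infinitesimal neighborhoods of the fiber through $z$ with homogeneous bundles over $Gz$.

Put $R=S(\cK)\subset U(\fL)$, viewed as an algebra of functions on $\cK^*$. For $f\in R$ we have $[f,\fL]\subseteq R$, so $\mathrm{ad}\,f$ is locally nilpotent on $U(\fL)$. Hence the generalized eigenspaces of $f$ in an $\fL$-module are submodules. Now $R^G$ preserves the isotypic components of a Harish-Chandra module. So for a simple Harish-Chandra module $M$ there is a character $c$ of $R^G$ such that $f-c(f)$ is locally nilpotent on $M$ for all $f\in R^G$.

Fix finite dimensional $G$-submodules $E_1\subseteq E_2\subseteq\cdots$ with union $\cK$.

\begin{lemm}\label{closed}
There is $\chi\in\cK^*$, unique up to $G$, such that $c(f)=f(\chi)$ for all $f\in R^G$ and such that, for all large $i$, the restriction $\chi|_{E_i}$ has a closed orbit and has stabilizer $G_\chi$. In particular $G_\chi$ is reductive.
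\end{lemm}
\begin{proof}
The character $c$ determines a closed orbit $O_i\subset E_i^*$. It lies in the closure of the image of $O_{i+1}$, so $\dim O_i$ is nondecreasing. Once this dimension is constant, $O_{i+1}$ maps onto $O_i$. Choose compatible points in these orbits. Their stabilizers form a decreasing chain of closed subgroups, which is eventually constant. This gives existence and uniqueness.
\end{proof}

We call $G\chi$, or simply $\chi$, the \emph{level} of $M$. It is nonzero if and only if some $f\in R^G$ with $f(0)=0$ is not locally nilpotent on $M$.

We identify $\cK^*$ with the functionals on $\Omega$ that kill $dA$. Then $W$ acts by $(\xi\chi)(\alpha)=-\chi(\iota_\xi d\alpha)$, and therefore
\begin{equation}\label{key}
\chi\big(f(\xi(g)\alpha-\alpha(\xi)dg)\big)=\big((fg\xi)\chi\big)(\alpha)-\big((f\xi)\chi\big)(g\alpha)
\end{equation}
for $f,g\in A$, $\xi\in W$ and $\alpha\in\Omega$.

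For a smooth closed subvariety with ideal $\fa$, put $F^k\Omega=\fa^k\Omega+\fa^{k-1}d\fa$ for $k\geq1$. For $k\leq0$ put $F^k\Omega=\Omega$ and $\fa^k=A$.

For a closed curve $C\cong\bC^*$ in $X$, let $\Res_C(\alpha)$ be the residue of $\alpha|_C$ at a chosen puncture. Let $C=\bigcup C_j$ be a finite disjoint union of such curves, with normal bundle $\cN$, and let $\chi=\sum c_j\Res_{C_j}$ with all $c_j\neq0$. Vector fields tangent to $C$ kill $\chi$. If $s\in A$ vanishes on $C$, then $(\xi\chi)(s\alpha)=-\chi(\xi(s)\alpha)$. Hence
\begin{equation}\label{normal}
W\chi\cong\Gamma(C,\cN),
\end{equation}
and the elements of $W\chi$ are separated by $F^1\Omega$.

The next lemma is a form of Kashiwara's lemma.

\begin{lemm}\label{kash}
Let $M$ be an $\fL$-module, and let $E\subset\cK$ be a subspace with basis $\omega_1,\dots,\omega_d$ acting locally nilpotently on $M$. Let $\xi_1,\dots,\xi_d\in W$ be such that $\det([\xi_a,\omega_b])\in R$ is invertible on $M$. Put $M_k=\{v\,|\,E^{k+1}v=0\}$. Then the natural maps $M_k/M_{k-1}\to\Hom(S^kE,M_0)$ are bijective, and
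\[
M=\bigoplus_{a_1,\dots,a_d\geq0}\xi_1^{a_1}\cdots\xi_d^{a_d}M_0,
\]
each monomial being injective on $M_0$.
\end{lemm}
\begin{proof}
The natural maps are injective, and $\xi_aM_{k-1}\subseteq M_k$. Ordered monomials give a map $S^k(\bC^d)\otimes M_0\to M_k/M_{k-1}$. Its composite with the natural map is, up to sign, the $k$-th symmetric power of the matrix $([\xi_a,\omega_b])$. The entries of this matrix commute and preserve $M_0$, so the composite is bijective.
\end{proof}

Let $H\subseteq L$ be connected reductive subgroups of $G$. An \emph{$(\fL,H)$-module} is an $\fL$-module $M$ on which $\fh$ integrates to $H$. On $\bC[L]\otimes M$, let $\fL$ act by $(u\varphi)(g)=(\mathrm{Ad}(g^{-1})u)\varphi(g)$, and let $L$ act by left translations. Both actions commute with the tensor product of the right regular action of $\fl$ and its action on $M$. Using the latter action, put
\[
\Pi_i^{L/H}(M)=H_i(\fl,\fh;\bC[L]\otimes M).
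\]

\begin{lemm}\label{ind}
$\Pi_i^{L/H}(M)$ is an $(\fL,L)$-module, and
\[
\Hom_L\big(\sigma,\Pi_i^{L/H}(M)\big)=H_i(\fl,\fh;\sigma^*\otimes M)
\]
for every simple $L$-module $\sigma$. An element of $R^G$ which is locally nilpotent on $M$ is locally nilpotent on $\Pi_i^{L/H}(M)$.
\end{lemm}
\begin{proof}
These are the derived Bernstein functors, cf. \cite{KV}. One only has to see that $u\in\fl\subset\fL$ acts on homology by the derivative of left translation. Write $\mathrm{Ad}(g^{-1})u=\sum a_j(g)x_j$ in a basis of $\fl$. Since $\fl$ is unimodular, Cartan's formula shows that $w\otimes\varphi\mapsto\sum x_j\wedge w\otimes a_j\varphi$ is, up to sign, a homotopy between the two actions. The displayed formula follows from the Peter--Weyl theorem. Finally, $f\in R^G$ acts on $\bC[L]\otimes M$ as $1\otimes f$.
\end{proof}

\section{Reduction to the stabilizer of the level}\label{red}

In this section $M$ is a simple Harish-Chandra module of level $\chi$. Put $\wt H=G_\chi$ and $H=\wt H^0$, and let $T$ be a maximal torus of $H$. We show that the $H$-module $N=W\chi/\fg\chi$ is small.

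\begin{prop}\label{slice}
There is a nonzero admissible $H$-module $\ol M$ carrying an $H$-equivariant action of a commutative $R$-algebra $\wh R$, to which evaluation at $\chi$ extends, and an $H$-equivariant linear family of operators $\nabla_\xi$, $\xi\in W$, with the following properties.
\begin{enumerate}
\item Every $f\in\wh R^H$ with $f(\chi)=0$ is locally nilpotent on $\ol M$.
\item $[\nabla_\xi,\wh R]\subseteq\wh R$. If $\omega\in\cK$ and $\chi([\fg,\omega])=0$, then $[\nabla_\xi,\omega]$ takes the value $\chi([\xi,\omega])$ at $\chi$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{luna}(2) to $\chi|_{E_i}$ for a fixed large $i$. Let $\wh R$ be the $G$-finite part of $\varprojlim R/\fm^kR$. It acts on $M$, it receives an equivariant homomorphism from $B=\bC[G/\wt H]$, and $W$ acts on it by derivations.

Let $\fn\subset B$ be the ideal of the base point, and put $\ol M=M/\fn M$. Since $M$ is an equivariant $B$-module, $M=\Ind_{\wt H}^G\ol M$. Every simple $\wt H$-module occurs in some $G$-module. So by Frobenius reciprocity $\ol M$ is nonzero and admissible for $\wt H$, hence also for $H$.

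(1) Let $v\in M$. On $v$ we may replace $f$ by an element of $S(E_l)^H$ with $l\geq i$. Let $\Phi\subset E_l^*$ be the fiber of the quotient map through $\chi|_{E_l}$. The map from $B$ gives $\Phi=G\times_{\wt H}\Phi'$, and the $S(E_l)$-module generated by the image of $v$ in $\ol M$ is supported on $\Phi'$. The only closed $G$-orbit in $\Phi$ meets $\Phi'$ in the single point $\chi|_{E_l}$. So this point lies in the closure of every $H$-orbit in $\Phi'$. Hence $f$ vanishes on $\Phi'$, which proves (1).

(2) Choose a $G$-equivariant $B$-linear splitting of $B\otimes\fg\to\Der B$. It expresses the derivation $\xi:B\to\wh R$ as $\sum a_j(\xi)x_j$, with $a_j(\xi)\in\wh R$ and $\{x_j\}$ a basis of $\fg$. The operator $\nabla_\xi=\xi-\sum a_j(\xi)x_j$ on $M$ commutes with $B$, so it descends to $\ol M$. Now (2) follows from $[\nabla_\xi,f]=\xi(f)-\sum a_j(\xi)x_j(f)$.
\end{proof}

These properties pass to subquotients. So we may assume that $\ol M$ has no proper nonzero subspace stable under $H$, $\wh R$ and all $\nabla_\xi$. Then every $H$-eigenvector in $\wh R$ is either injective or locally nilpotent on $\ol M$, because its generalized kernel is such a subspace.

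Let $N'\subseteq N$ be a finite dimensional $H$-submodule. By complete reducibility we can lift it to an $H$-submodule of $W$, with basis $\{\xi_a\}$. We can also find an $H$-submodule of $\cK$, with basis $\{\omega_a\}$, such that $\chi([\fg,\omega_a])=0$ and $\chi([\xi_a,\omega_b])=\delta_{a,b}$. Put $y_a=\omega_a-\chi(\omega_a)$. The determinant of the matrix $m=([\nabla_{\xi_a},y_b])$ lies in $\wh R^H$ and takes the value $1$ at $\chi$, so it is invertible on $\ol M$. The operators $\partial_a=\sum_b(m^{-1})_{ab}\nabla_{\xi_b}$ satisfy
\begin{equation}\label{weyl}
[y_a,y_b]=0,\qquad[\partial_a,y_b]=\delta_{a,b}.
\end{equation}
Under $H$, the $y_a$ transform as coordinates on $N'$, and the $\partial_a$ as the dual basis. The $\partial_a$ need not commute.

\begin{prop}\label{small}
\begin{enumerate}
\item $N^H=0$.
\item $N$ is admissible.
\item $\dim N^T\leq\dim H$.
\item There is no rank two lattice $\Gamma$ of characters of $H$ such that all but finitely many elements of $\Gamma$ occur in $N$.
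\end{enumerate}
\end{prop}
\begin{proof}
Fix a nonzero isotypic component $\ol M_\tau$.

(1) If $N'$ is the trivial module, then $y$ and $\partial$ preserve the finite dimensional space $\ol M_\tau$. This contradicts $[\partial,y]=1$.

(2) Suppose that $N'=\sigma\otimes\bC^r$ with $\sigma$ simple. The $\partial_a$ map $\ol M_\tau$ into a finite sum $M'$ of isotypic components. The $y_a$ map $\ol M_\tau+M'$ into another such sum. Both sums can be chosen independently of $r$. So for large $r$ some nonzero linear combination of the $y_a$ kills $\ol M_\tau+M'$. This contradicts \eqref{weyl}.

(3) Let $I$ be maximal among the associated primes of $\ol M$ over $\bC[y]=\bC[N']$, and let $Y\subseteq N'$ be its zero set. Since $H$ is connected, $Y$ is $H$-stable. By Proposition \ref{slice}(1) it lies in the null cone, so $0\in Y$.

Put $\ol M_k=\{v\,|\,I^{k+1}v=0\}$. Then $\ol M_0$ is a nonzero torsion-free $\bC[Y]$-module, and $\partial_a\ol M_{k-1}\subseteq\ol M_k$. Let $\nu$ be the normal space to $Y$ at its generic point. We have embeddings
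\[
\ol M_k/\ol M_{k-1}\hookrightarrow\Hom_{\bC[Y]}\big(S^k(I/I^2),\ol M_0\big)\hookrightarrow\ol M_0\otimes_{\bC[Y]}S^k_{\bC(Y)}(\nu).
\]
By \eqref{weyl}, $y_a$ acts here as $y_a|_Y$, and $-\partial_a$ acts as multiplication by the image in $\nu$ of the $a$-th basis vector. These elements generate $\bC[\Lambda]$, where $\Lambda\subset N'\oplus N'^*$ is the closure of the conormal bundle of the smooth part of $Y$. Thus
\begin{equation}\label{torsionfree}
\bigoplus\nolimits_k\ol M_k/\ol M_{k-1}\ \mbox{ is an admissible torsion-free $\bC[\Lambda]$-module.}
\end{equation}
So every element of the domain $\bC[\Lambda]^H$ is algebraic over $\bC$, that is, $\bC[\Lambda]^H=\bC$. As $0\in\Lambda$, the variety $\Lambda$ lies in the null cone of $N'\oplus N'^*$. For any cocharacter of $T$, the positive weight part of $N'\oplus N'^*$ has dimension at most $\dim N'-\dim N'^T$. The Hilbert--Mumford criterion gives
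\[
\dim N'=\dim\Lambda\leq\dim H+\dim N'-\dim N'^T.
\]
This proves (3), since $N'$ is arbitrary.

(4) Suppose that $\Gamma$ exists. For almost all $\alpha\in\Gamma$, fix $H$-eigenvectors $\xi_\alpha$ and $y_\alpha$ as above, of weights $\alpha$ and $-\alpha$. For any finite set $J$ of these $\alpha$ they form dual bases, so we get operators $\partial_\alpha$, $\alpha\in J$. Put $u_\alpha=y_\alpha$ if $y_\alpha$ is injective, and $u_\alpha=\partial_\alpha$ if $y_\alpha$ is locally nilpotent. The weight of $u_\alpha$ does not depend on $J$. Let $\Sigma\subseteq\Gamma$ be the set of these weights. Then $\Sigma\cup(-\Sigma)$ has finite complement in $\Gamma$.

Apply the proof of (3) to the module $N'$ given by $J$. The invariants $y_\alpha\partial_\alpha$ vanish on $\Lambda$. Hence $Y$ is stable under the scaling of each coordinate, and so it is a coordinate subspace. Thus $I$ is generated by the locally nilpotent $y_\alpha$. It follows that $\ol M=\bigcup\ol M_k$, and that $\bC[\Lambda]$ is the polynomial ring in the $u_\alpha$, $\alpha\in J$. Fix $0\neq v\in\ol M_\tau$. By \eqref{torsionfree}, the ordered quadratic monomials in the $u_\alpha$ send $v$ to linearly independent vectors. Since $J$ is arbitrary and $\ol M$ is admissible, each $\gamma\in\Gamma$ is a sum of two elements of $\Sigma$ in only finitely many ways.

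Taking $\gamma=0$, we see that $\Sigma\cap(-\Sigma)$ is finite. So $\Sigma$ and its complement are both infinite. The complement of a square in $\Gamma\cong\bZ^2$ is connected. Hence there is $\gamma$, a basis vector up to sign, with $\sigma-\gamma\notin\Sigma$ for infinitely many $\sigma\in\Sigma$. Then $\gamma-\sigma\in\Sigma$ for almost all of these $\sigma$, a contradiction.
\end{proof}

\section{Levels of simple Harish-Chandra modules}\label{lev}

We keep the notation of section \ref{red} and assume $\chi\neq0$. Since $\fg\chi$ is finite dimensional, $W\chi$ is $H$-admissible and $(W\chi)^T$ is finite dimensional. Also $(W\chi)^H=\fg^H\chi$.

\begin{lemm}\label{support}
There is a finite union $Y=\bigcup Y_j$ of closed $H$-orbits, with ideal $\fa$, such that $\chi(\fa^k\Omega)=0$ for large $k$.
\end{lemm}
\begin{proof}
Fix $g\in A$ and $\xi\in W$. As $f$ runs over $A^H$, the functionals $(f\xi)\chi$ and $(fg\xi)\chi$ stay in finitely many isotypic components of $W\chi$. So both vanish for $f$ in a subspace of finite codimension. For such $f$, the left side of \eqref{key} is zero for all $\alpha$.

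Since $X$ is smooth, every element of $\End_A\Omega$ is a finite sum of maps $\phi:\alpha\mapsto\alpha(\xi)dg$. The trace of such a map is $\xi(g)$. Since $n\geq2$, the map $\phi\mapsto\tr\phi-\phi$ is a bijection of $\End_A\Omega$. So the identity of $\Omega$ is a finite sum of maps $\alpha\mapsto\xi(g)\alpha-\alpha(\xi)dg$. Hence the ideal $J=\{f\in A^H\,|\,\chi(f\Omega)=0\}$ has finite codimension.

Let $Y$ be the union of the closed orbits on which $J$ vanishes, so that $\fa^H=\sqrt J$. The module $\bigoplus_k(\fa^k\Omega)^H$ is finitely generated over the finitely generated algebra $\bigoplus_k(\fa^k)^H$. Therefore $(\fa^k\Omega)^H\subseteq J\Omega$ for large $k$. The lemma follows because $\chi$ is $H$-invariant.
\end{proof}

\begin{lemm}\label{order}
After replacing $\chi$ by a point of $G\chi$ with the same connected stabilizer $H$, we have $\chi(F^1\Omega)=0$.
\end{lemm}
\begin{proof}
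Let $F_j^k\Omega$ be the filtration defined by $Y_j$. By the Chinese remainder theorem $\chi=\sum\chi_j$, where $\chi_j\in\cK^*$ kills some $F_j^{k_j+1}\Omega$. Discard the orbits with $\chi_j=0$, and take each $k_j$ minimal. Let $D\subset\cK^*$ be the space of $H$-invariant functionals killing $\bigcap_jF_j^{k_j+1}\Omega$. It is finite dimensional. The Lie algebra $\fd$ of $H$-invariant vector fields tangent to $Y$ acts on it.

We claim that $\fd\chi=(\fg\cap\fd)\chi$. Let $\xi\in\fd$. Then $\xi\chi=x\chi$ for some $x\in\fg^H$. Suppose that $x$ is not tangent to $Y_j$. Its normal component is $H$-invariant, so it vanishes nowhere on $Y_j$. Choose $s\in A$ with $s=0$ and $x(s)=1$ on $Y_j$. On $\bigoplus_kF_j^k\Omega/F_j^{k+1}\Omega$, the operator $L_x$ has degree $-1$ and satisfies $[L_x,s]=1$. Hence it is surjective. So $x\chi_j$ does not kill $F_j^{k_j+1}\Omega$, contrary to $x\chi\in D$. This proves the claim.

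Let $\mathcal G\subseteq GL(D)$ be the connected complex Lie group generated by $\fd$. By the claim, $G\chi\cap D$ contains a nonempty open subset of the connected manifold $\mathcal G\chi$. By Lemma \ref{closed}, $G\chi\cap D$ is Zariski closed in $D$. So it contains the closure of $\mathcal G\chi$.

The map $\fa W\to\End_A(\fa/\fa^2)$ is surjective, so the identity lifts to an $H$-invariant field $e\in\fd$. This field acts on $F^k\Omega/F^{k+1}\Omega$ by the scalar $k$. Hence $\chi^0=\lim_{t\to+\infty}\exp(te)\chi$ exists, kills $F^1\Omega$, and lies in $G\chi$. Its connected stabilizer is conjugate to $H$ and contains $H$, so it equals $H$.
\end{proof}

\begin{theo}\label{level}
Let $M$ be a simple Harish-Chandra $\fL$-module of level $\chi\neq0$, and let $H=G_\chi^0$.
\begin{enumerate}
\item $\chi=\sum_{j=1}^rc_j\Res_{C_j}$, where $c_j\in\bC^*$ and the $C_j\cong\bC^*$ are distinct closed $H$-orbits, on each of which $H$ acts through a character.
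\item Every $H$-invariant section of the normal bundle of $\bigcup C_j$ is induced by an element of $\fg^H$.
\end{enumerate}
\end{theo}
\begin{proof}
The statement is invariant under $G$, so we may use Lemma \ref{order}. Then $\chi=\sum\chi_j$, where $\chi_j$ is an $H$-invariant functional on the one-forms of $Y_j$ which kills the exact forms. Fix $j$ with $\chi_j\neq0$. Then $\dim Y_j\geq1$, and $\chi_j(\alpha)=\int\alpha(\eta)$. Here $\int$ is the Reynolds operator of $\bC[Y_j]$, and $\eta\neq0$ is an $H$-invariant vector field on $Y_j$. Every vector field on $Y_j$ extends to a field on $X$ which vanishes on the other orbits. Hence $(\Der\bC[Y_j])\chi_j\subseteq W\chi$.

Suppose that $T$ is not transitive on $Y_j$. By Lemma \ref{luna}(1) its generic orbits are closed, so $\bC[Y_j]^T$ is infinite dimensional. Since the conjugates of $T$ generate $H$, the torus $T$ acts nontrivially, and so $\dim Y_j\geq2$. Apply \eqref{key} on $Y_j$ to $T$-invariant $f,g,\xi$. As $(W\chi)^T$ is finite dimensional, for given $g$ and $\xi$ there is $f\neq0$ such that
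\[
\int f\,\alpha\big(\xi(g)\eta-\eta(g)\xi\big)=0\quad\mbox{for all }\alpha.
\]
Hence $\xi(g)\eta=\eta(g)\xi$ for all $T$-invariant $g$ and $\xi$. At a generic point the $T$-orbit is closed and the stabilizer acts trivially on $Y_j$. So the $T$-invariant fields span the tangent space there. For nonconstant $g$ we can therefore choose $\xi$ with $\xi(g)\neq0$ and $\xi\wedge\eta\neq0$. This is a contradiction.

So $Y_j$ is a torus. Invertible functions are eigenvectors of the connected group $H$. Thus $\bC[Y_j]=\bigoplus_{\gamma\in\Gamma}\bC z^\gamma$ for a lattice $\Gamma$ of characters of $H$, and $H$ acts by translations. Identify $\gamma$ with the form $z^{-\gamma}dz^\gamma$. For a constant field $\zeta$ and a constant form $\beta$,
\[
\big((z^\gamma\zeta)\chi_j\big)(z^{-\gamma}\beta)=\beta\big(\gamma(\zeta)\eta-\gamma(\eta)\zeta\big).
\]
If $\rk\Gamma\geq2$, then for each $\gamma\neq0$ this is nonzero for suitable $\zeta$ and $\beta$. That contradicts Proposition \ref{small}(4). Hence $Y_j\cong\bC^*$, and (1) follows. Statement (2) follows from \eqref{normal} and Proposition \ref{small}(1).
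\end{proof}

\section{Harish-Chandra modules of nonzero level}\label{con}

We now construct modules from closed one-dimensional orbits. For a finite dimensional space $N$, let $\cD(N)$ be its Weyl algebra.

\begin{defi}
Let $H$ be connected and reductive, and let $N$ be a finite dimensional $H$-module. A \emph{null module} for $(H,N)$ is a nonzero $\cD(N)$-module $P$ with an admissible $H$-action such that
\begin{enumerate}
\item the derivative of this action differs by a character of $\fh$ from the action of $\fh$ by linear vector fields;
\item every $f\in\bC[N]^H$ with $f(0)=0$ is locally nilpotent on $P$.
\end{enumerate}
\end{defi}

For $N=0$ the module $P=\bC$ is a null module. The only other example we need is a version of the cuspidal sheaf on $\fsl_2$ \cite{Lus}.

\begin{lemm}\label{cusp}
The adjoint module $\bC^3$ of $SL_2$ has a null module on which the center of $SL_2$ acts by a character.
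\end{lemm}
\begin{proof}
Let $\cD=\cD(\bC^3)$, filtered by total degree. Let $\fs\cong\fsl_2$ be spanned by $\sum y_i^2$, $\sum\partial_i^2$ and $\sum y_i\partial_i+\frac32$. Put $Q=\cD/\cD\fs$. The symbols $y^2$, $y\cdot p$, $p^2$ vanish exactly on the pairs $(y,p)$ lying on a common isotropic line. This set has codimension $3$, so the symbols form a regular sequence. Since $\fs$ is a Lie algebra, they generate $\mathrm{gr}(\cD\fs)$. Hence $Q\neq0$. Left multiplication by $\fs$ on $Q$ is induced by the adjoint action, so it is locally finite. In particular $\sum y_i^2$ is locally nilpotent.

Let $J_i=(y\times\partial)_i$ be the infinitesimal rotations. They commute with $\fs$. The symbol of $J_iJ_k$ is
\[
\delta_{i,k}\big(y^2p^2-(y\cdot p)^2\big)-y_iy_k\,p^2-p_ip_k\,y^2+(y_ip_k+y_kp_i)(y\cdot p).
\]
So the class of $J_iJ_k$ in $Q$ is the image of an element of degree at most $3$, which we may take $\fs$-invariant. Such elements are spanned by $1,J_1,J_2,J_3$. Hence the rotations act locally finitely on $Q$, and $Q$ is an $SL_2$-module. Its isotypic components are finitely generated over $\cD^{SL_2}$. This algebra is generated by $\fs$, so the components are finite dimensional. Any nonzero eigenspace of $-1\in SL_2$ in $Q$ is as required.
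\end{proof}

For the rest of this section, let $Z\subseteq G$ be a torus, and let $C_1,\dots,C_r$ be distinct closed one-dimensional $Z$-orbits. Put
\[
C=\bigcup C_j,\qquad\chi=\sum c_j\Res_{C_j}\quad(c_j\in\bC^*),\qquad L=Z_G(Z),\qquad H=L_\chi^0.
\]
\emph{We assume that $H$ is reductive with connected center $Z$.} Let $N=\Gamma(C,\cN)^Z$, a finite dimensional $H$-module. By \eqref{normal}, the kernel of $\fl\to N$ is $\fh$. Write $N=N_1\oplus N_0$ as an $H$-module, where $N_1\cong\fl/\fh$ is the image of $\fl$.

Let $\fa$ be the ideal of $C$. Put $F^kW=\{\xi\,|\,\xi(\fa^i)\subseteq\fa^{i+k}\mbox{ for all }i\}$, let $F^k\cK$ be the image of $F^k\Omega$, and put
\[
F^k\fL=F^kW\oplus(\ff\otimes\fa^k)\oplus F^k\cK.
\]
Then $F^{-1}\fL=\fL$. Since $\dv(F^kW)\subseteq\fa^k$, we have $[F^k\fL,F^l\fL]\subseteq F^{k+l}\fL$.

The weights of $Z$ on $W/F^1W$ lie in finitely many sets $\alpha+\bZ\varepsilon_j$, where $\varepsilon_j$ is the character by which $Z$ acts on $C_j$. So we can choose a cocharacter $\lambda$ of $Z$ which is nonzero on every $\varepsilon_j$, and on every nonzero weight of $\fg$ and of $W/F^1W$. Let $\fL=\bigoplus_m\fL_m$ be the grading by $\lambda$. The graded pieces of each $\fL/F^k\fL$ are finite dimensional. Define the subalgebra
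\[
\fq=\bigoplus_{m\in\bZ}\big(\fL_m\cap F^{-2m}\fL\big).
\]
It contains $\fh$ and all $\fL_m$ with $m>0$. The graded pieces of $\fL/\fq$ are finite dimensional, and $(\fL/\fq)_0=N$.

\begin{lemm}\label{char}
Every character of $\fh$ extends to a character $\psi$ of $\fq$ which vanishes on $\fq_m$ for $m\neq0$ and equals $\chi$ on $\fq\cap\cK$.
\end{lemm}
\begin{proof}
For $m\geq1$ we have $[\fq_m,\fq_{-m}]\subseteq F^{2m-1}\fL\subseteq F^1\fL$. So it suffices to define $\psi$ on $(F^0\fL/F^1\fL)_0$. Functions of degree zero on $C$ are locally constant. Hence both cocycles vanish on this quotient, and it is the direct sum of Lie algebras
\[
\fr\oplus\ff^{\oplus r}\oplus H^1(C),\qquad\fr=(F^0W/F^1W)^Z\cong\bigoplus\nolimits_j\big(\bC\oplus\End(\cN|_{C_j})^Z\big).
\]
The algebra $\fr$ is reductive, and $\fz$ embeds in its center. Since $\fh=\fz\oplus[\fh,\fh]$, the given character is the pullback of a character of $\fr$. Extend the latter by $0$ on $\ff^{\oplus r}$ and by $\chi$ on $H^1(C)$.
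\end{proof}

Let $V=U(\fL)\otimes_{U(\fq)}\bC v_\psi$, graded by $\deg v_\psi=0$. By \eqref{normal} there is an $H$-submodule $E\subset F^1\cK\cap\fL_0$ which is dual to $N$ under the pairing $\chi([\xi,\omega])$. We identify $S(E)$ with $\bC[N]=\bC[y]$. Let $\delta_N=\bigoplus_k(S^kE)^*$ be the $\cD(N)$-module of distributions supported at $0$. Put $V'=\{v\in V\,|\,Ev=0\}$.

\begin{lemm}\label{verma}
\begin{enumerate}
\item Every $f\in R$ of degree zero with $f(\chi)=0$ is locally nilpotent on $V$.
\item $V\cong V'\otimes\delta_N$ as a graded module for $\fh\ltimes E$.
\item $V'=\bigoplus_{m\leq0}V'_m$, where $\dim V'_m<\infty$ and $V'_0=\bC v_\psi$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The space $\cK/(\fq\cap\cK)$ is concentrated in negative degrees, so $fv_\psi=f(\chi)v_\psi=0$. The generalized kernel of $f$ is a submodule.

(2) By (1), Lemma \ref{kash} applies to $E$ and to lifts $\xi_1,\dots,\xi_d\in W\cap\fL_0$ of a basis of $N$. Let $\pi:V\to V'$ be an $\fh$-equivariant projection. By that lemma, the map $v\mapsto(f\mapsto\pi(fv))$ is an isomorphism onto $\bigoplus_k\Hom(S^kE,V')$.

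(3) Let $b_m$ be the dimension of the degree $m$ part of $S((\fL/\fq)_{<0})$. The vectors in $V_m$ of PBW length at most $k$ span a space of dimension at most $b_m\binom{k+d}{d}$. By Lemma \ref{kash}, $t$ independent vectors of $V'_m$ give $t\binom{k+d}{d}$ independent vectors in $V_m$ of length at most $k+k_0$, with $k_0$ independent of $k$. Letting $k\to\infty$ gives $t\leq b_m$. Finally $b_0=1$.
\end{proof}

Next we replace the factor $\delta_{N_0}$ of $V=V'\otimes\delta_{N_1}\otimes\delta_{N_0}$ by a null module.

\begin{prop}\label{exchange}
Let $P$ be a null module for $(H,N_0)$. Then $V_P=V'\otimes\delta_{N_1}\otimes P$ has an $\fL$-module structure with the following properties.
\begin{enumerate}
\item $E$ acts through $\cD(N)$. The action of $\fh$ is the tensor product action, shifted by a character which does not depend on $\psi$.
\item Every $f\in R^H$ with $f(\chi)=0$ is locally nilpotent on $V_P$.
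\item $V_P\cong U(\fl)\otimes_{U(\fh)}(V'\otimes P)$ as an $\fl$-module.
\end{enumerate}
\end{prop}
\begin{proof}
An endomorphism of $V'\otimes\delta_N$ which commutes with $E$ is given by a unique power series in $y$ with coefficients in $\End V'$. Since $[[\fL,E],E]=0$, each $u\in\fL$ acts on $V$ as $u^{(0)}+\sum_au^{(a)}\partial_a$, for unique series $u^{(a)}$ of this kind. If $u\in\fL_m$, then $u$ maps $V'_j\otimes\delta_N$ to $V'_{j+m}\otimes\delta_N$. Since $u$ is $H$-finite, this block lies in
\[
\Hom(V'_j,V'_{j+m})\otimes\cO[\partial],
\]
where $\cO$ is the $H$-finite part of $\bC[[y]]$. The algebra $\cO[\partial]$ acts faithfully on $\delta_N$. So these block matrices satisfy the relations of $\fL$.

Each isotypic component of $\bC[y]$ is a finitely generated graded $\bC[y]^H$-module. So $\cO$ is also the $H$-finite part of the completion of $\bC[y]$ at the ideal generated by the invariants without constant term. These invariants are locally nilpotent on $\delta_{N_1}\otimes P$, because the coordinates on $N_1$ are locally nilpotent and $P$ is a null module. Hence $\cO[\partial]$ acts on $\delta_{N_1}\otimes P$. The same matrices therefore define an action of $\fL$ on $V_P$. Statement (1) follows from Lemma \ref{verma}(2).

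For (2), the element $f$ acts on $V'_j\otimes\delta_{N_1}\otimes P$ by an $H$-invariant matrix $f(y)\in\End(V'_j)\otimes\cO$. By Lemma \ref{verma}(1), $f(0)$ is nilpotent. So the nonleading coefficients of the characteristic polynomial of $f(y)$ lie in $\cO^H$ and vanish at $0$. Now apply the Cayley--Hamilton theorem.

For (3), apply Lemma \ref{kash} to the coordinates on $N_1$ and to the dual basis of an $H$-stable complement of $\fh$ in $\fl$. The determinant lies in $R^H$ and takes the value $1$ at $\chi$, so it is invertible by (2). The joint kernel of these coordinates is $V'\otimes P$.
\end{proof}

\begin{theo}\label{exist}
Suppose that $(H,N_0)$ has a null module, for instance that $N_0=0$. Then there is a simple Harish-Chandra $\fL$-module on which $f-f(\chi)$ is locally nilpotent for every $f\in R^G$.
\end{theo}
\begin{proof}
Let $\fu\subset\fg$ be the sum of the positive weight spaces of $\lambda$. Let $\theta=\bigwedge^s\fu$ with $s=\dim\fu$, a character of $L$. By Lemma \ref{char}, we can choose $\psi$ so that $V_P$ is an $(\fL,H)$-module. We remain free to twist $\psi|_\fh$ by any power of $\theta$.

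The torus $Z$ acts on $P$ by a character. So by Lemma \ref{verma}(3), the $H$-module $V'\otimes P$ is admissible and its $\lambda$-weights are bounded above. By Proposition \ref{exchange}(3), the $(\fL,L)$-module $M_L=\Pi_0^{L/H}(V_P)$ is isomorphic to $\Ind_H^L(V'\otimes P)$ as an $L$-module. Hence it is $L$-admissible, and its top $\lambda$-weight space is $M_{\rm top}=\Ind_H^L(\bC v_\psi\otimes P)\neq0$.

Put $M=\Pi_s^{G/L}(M_L)$. By Lemma \ref{ind}, the multiplicity in $M$ of a simple $G$-module $\sigma$ is the dimension of the $s$-th homology of the complex
\begin{equation}\label{complex}
\Big(\bigwedge\nolimits^\bullet(\fg/\fl)\otimes\sigma^*\otimes M_L\Big)^L.
\end{equation}
This complex is finite dimensional, so $M$ is a Harish-Chandra module.

Let $\tau$ be a simple $L$-submodule of $M_{\rm top}$. Twisting $\psi$ by $\theta^{-k}$ replaces $\tau$ by $\tau\otimes\theta^{-k}$. The weight of $\theta$ is strictly positive on the coroots of $\fu$. So for large $k$ the highest weight of $(\theta\otimes\tau)^*$ is dominant for $G$. Choose $\sigma$ such that the top $\lambda$-weight space of $\sigma^*$ is $(\theta\otimes\tau)^*$. Then the largest $\lambda$-weight of the tensor product in \eqref{complex} is $0$, and its weight space is $\theta\otimes(\theta\otimes\tau)^*\otimes M_{\rm top}$. Thus \eqref{complex} is nonzero and concentrated in degree $s$. Hence $M\neq0$. By Proposition \ref{exchange}(2) and Lemma \ref{ind}, any simple subquotient of $M$ has the required property.
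\end{proof}

\section{Harish-Chandra modules for symmetric spaces}\label{sym}

In this section $X=G/K$ with $K$ connected and reductive, and $o$ is the base point. Let $\langle\,,\rangle$ be the trace form of a faithful representation of $G$, and let $\fp=\fk^\perp$. The form gives an invariant metric and an invariant volume form on $X$, so $\fL$ is defined for every $\kappa$.

\begin{lemm}\label{geod}
Let $\gamma$ be a cocharacter of $G$ with derivative $0\neq a\in\fp$. Then $C=\gamma(\bC^*)o$ is a closed curve, and there is $f\in R^G$ with $f(0)=0$ and $f(\Res_C)\neq0$.
\end{lemm}
\begin{proof}
The squared length of the vector field $a$ equals $\langle a,a\rangle\neq0$ along $C$. So the closure of $C$ contains no fixed point of $\gamma$, and $C$ is closed. For $x\in\fg$, let $x^\flat\in\Omega$ be the one-form dual to $x$. Along $C$ we have $x^\flat(a)=\langle x,a\rangle$. So $\Res_C(x^\flat)$ is a fixed nonzero multiple of $\langle x,a\rangle$. Take $f=\sum(x_i^\flat)^2$, for an orthonormal basis $\{x_i\}$ of $\fg$.
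\end{proof}

\begin{prop}\label{unequal}
Suppose that $\rk K<\rk G$, and that the centralizer in $G$ of a maximal torus $S$ of $K$ is a torus. Then $\fL$ has a simple Harish-Chandra module of nonzero level.
\end{prop}
\begin{proof}
Let $T=Z_G(S)$. Then $\ft=\fs\oplus\fp^S$, and $\fp^S$ is a nonzero rational subspace of $\ft$. Choose $\gamma$ with derivative $0\neq a\in\fp^S$. Put $Z=S\gamma(\bC^*)$, $C=Zo$ and $\chi=\Res_C$. Then $L=T$ and $H=Z$. Evaluation at $o$ embeds $N$ in $\fp^S/\bC a=\ft/\fz$. So $N_0=0$, and we apply Theorem \ref{exist} and Lemma \ref{geod}.
\end{proof}

\begin{prop}\label{obstr}
Let $G$ be semisimple.
\begin{enumerate}
\item If $K$ is a Levi subgroup, then every simple Harish-Chandra $\fL$-module has level zero.
\item If $\rk K=\rk G$, then the connected stabilizer of a nonzero level is not a torus.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\chi\neq0$ be a level, and use the notation of Theorem \ref{level}.

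(1) Here $X$ is a coadjoint orbit. Let $\varpi$ be its symplectic form. The functional $\xi\mapsto\chi(\iota_\xi\varpi)$ is nonzero and $H$-invariant, and it kills the fields tangent to $\bigcup C_j$. So it is nonzero on some $H$-invariant normal section. It also kills $\fg$, because $\iota_x\varpi$ is exact for $x\in\fg$. This contradicts Theorem \ref{level}(2).

(2) Suppose that $H$ is a torus. We may assume $o\in C_1$. The group $S=H\cap K$ is the kernel of a character of $H$, so it is the closure of a cyclic group generated by a semisimple element. Hence $S$ lies in a maximal torus $T$ of $K$, which is also maximal in $G$. The reductive group $G_1=Z_G(S)^0$ contains $T$ and $Z_G(H)$. Its orbit $X_1=G_1o$ has a reductive stabilizer, and has tangent space $\fp^S$ at $o$.

Every vector of $\fp^S$ extends to an $H$-invariant vector field along $C_1=H/S$. So by Theorem \ref{level}(2), the orbit $Z_G(H)o$ is open in $X_1$. By Lemma \ref{luna}(1) it is all of $X_1$. Now $H$ lies in a $G_1$-conjugate of $T$, so it fixes a point of $X_1$. Therefore it fixes every point of $X_1$, including $o$. This is a contradiction.
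\end{proof}

From now on $G$ is semisimple and simply connected, and $K$ is the fixed group of a nontrivial involution. Then $K$ is connected. The symmetric space $X=G/K$ is \emph{irreducible} if $G$ is simple, or if $G=K\times K$ with $K$ simple and diagonal. It is \emph{Hermitian} if $K$ is not semisimple, and then $K$ is a Levi subgroup. We use Cartan's classification \cite[Chapter X]{He}.

\begin{lemm}\label{sub}
Let $X$ be irreducible, not Hermitian and different from $G_2/SO_4$. Suppose that $K$ contains a maximal torus $T$ of $G$. Then there is a subtorus $S\subseteq T$ such that, for the derived algebra $\fg'$ of $\fg^S$, the pair $(\fg',\fg'\cap\fk)$ is $(\fso_5,\fso_4)$ or $(\fso_8,\fso_4\oplus\fso_4)$.
\end{lemm}
\begin{proof}
Call a root compact if it is a root of $\fk$. It suffices to find one of the following:
\begin{enumerate}
\item[(a)] two orthogonal noncompact roots whose sum is a root;
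\item[(b)] when $\fg$ is simply laced, a noncompact root $\alpha$ and three mutually orthogonal compact roots, none of them orthogonal to $\alpha$.
\end{enumerate}
In case (a), the roots in their span form a system $B_2$ whose compact roots are the long ones. In case (b), after changes of sign the four roots are a basis of a system $D_4$ in which only the central node is noncompact. This system contains all the roots in their span, since no larger simply laced system has rank $4$. In both cases take $S$ to be the identity component of the common kernel of these roots.

We go through the pairs $(\fg,\fk)$ of equal rank with $\fk$ semisimple. Let $e_i$ be the standard coordinates for the first factor of $\fk$, and $f_i$ those for the second. If the second factor is written as $\fsl_2$, its roots are $\pm2f$. When $\fg$ is not simply laced, (a) holds:
\[
\begin{array}{lll}
\fg&\fk&\mbox{the two roots}\\ \hline
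\fso_{2p+2q+1}&\fso_{2p}\oplus\fso_{2q+1}\ (p\geq2,\ q\geq0)&e_1,\ e_2\\
\mathfrak{sp}_{2p+2q}&\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q}&e_1\pm f_1\\
F_4&\mathfrak{sp}_6\oplus\fsl_2&e_1\pm f\\
F_4&\fso_9&\frac12(e_1+e_2)\pm\frac12(e_3+e_4)
\end{array}
\]
When $\fg$ is simply laced, (b) holds:
\[
\begin{array}{llll}
\fg&\fk&\alpha&\mbox{the compact roots}\\ \hline
\fso_{2p+2q}&\fso_{2p}\oplus\fso_{2q}\ (p,q\geq2)&e_1+f_1&e_1\pm e_2,\ f_1+f_2\\
E_6&\fsl_6\oplus\fsl_2&e_1+e_2+e_3+f&e_i-e_{i+3}\ (i\leq3)\\
E_7&\fsl_8&e_1+\cdots+e_4&e_i-e_{i+4}\ (i\leq3)\\
E_7&\fso_{12}\oplus\fsl_2&\frac12\sum e_i+f&e_{2i-1}+e_{2i}\ (i\leq3)\\
E_8&\fso_{16}&\frac12\sum e_i&e_{2i-1}+e_{2i}\ (i\leq3)\\
E_8&E_7\oplus\fsl_2&\mu+f&\beta_1,\ \beta_2,\ 2f
\end{array}
\]
In the last line $\mu$ is the minuscule weight of $E_7$, and $\beta_1,\beta_2$ are two orthogonal roots among the $27$ roots with $\langle\mu,\beta^\vee\rangle=1$. Such a pair exists: these roots have nonnegative inner products, and roots at mutual angles $\pi/3$ are linearly independent.
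\end{proof}

\begin{theo}\label{symm}
Let $X=G/K$ be an irreducible symmetric space, and let $\ff$ and $\kappa$ be arbitrary. Then $\fL$ has a simple Harish-Chandra module of nonzero level if and only if $X$ is neither Hermitian nor $G_2/SO_4$.
\end{theo}
\begin{proof}
The Hermitian spaces are excluded by Proposition \ref{obstr}(1).

Let $X=G_2/SO_4$, so that $\fk=\fsl_2\oplus\fsl_2$ and $\fp=S^3\bC^2\otimes\bC^2$. Suppose that $\chi\neq0$ is a level, with $o\in C_1$. The derived group of $H$ fixes $C_1$ pointwise. So $[\fh,\fh]$ lies in $\fk$ and kills a nonzero vector of $\fp$. An $\fsl_2$-subalgebra of $\fk$ is one of the two factors or a diagonal. Accordingly $\fp$ restricts to $2S^3\bC^2$, $4\bC^2$ or $S^4\bC^2\oplus S^2\bC^2$, none of which has invariants. Hence $H$ is a torus, contrary to Proposition \ref{obstr}(2).

For a symmetric space, the centralizer in $G$ of a maximal torus of $K$ is a torus. So if $\rk K<\rk G$, Proposition \ref{unequal} gives the required module.

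In the remaining cases take $S$ as in Lemma \ref{sub}. The derived group $G'$ of $Z_G(S)$ is simply connected. So $X'=G'o$ is either the complex sphere $Spin_5/Spin_4$ or the complexified Grassmannian of oriented $4$-planes in $8$-space. Its tangent space at $o$ is $\fp^S$. Let $\gamma$ be a cocharacter of $G'$ which covers the rotations in a coordinate plane meeting both summands of $\bC\oplus\bC^4$, respectively of $\bC^4\oplus\bC^4$. Its derivative $a$ lies in $\fp^S$. Put $Z=S\gamma(\bC^*)$, $C=Zo$ and $\chi=\Res_C$.

A rotation in this plane fixes $o$ only if it is trivial. So the stabilizer of $o$ in $Z$ acts trivially on $X'$, and $N=\fp^S/\bC a$. In the two cases we obtain
\[
\begin{array}{llll}
\fl=\fz\oplus\fso_3,&\fh=\fl,&N=\bC^3,&N_0=\bC^3;\\[2pt]
\fl=\fz\oplus\fso_6,&\fh=\fz\oplus\fso_3\oplus\fso_3,&N=\bC^3\oplus\bC^3\oplus(\bC^3\otimes\bC^3),&N_0=\bC^3\oplus\bC^3.
\end{array}
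\]
The derived group $H'$ of $H$ is $SL_2$, respectively $(SL_2\times SL_2)/\{\pm(1,1)\}$. Let $Q$ be the module of Lemma \ref{cusp}, and put $P=Q$, respectively $P=Q\otimes Q$. This is a null module for $(H',N_0)$, and the center of $H'$ acts on it by a character. Extending this character from $Z\cap H'$ to $Z$ makes $P$ a null module for $(H,N_0)$. Theorem \ref{exist} and Lemma \ref{geod} complete the proof.
\end{proof}

\section{Examples}\label{example}

We close with three families of varieties.

\begin{exam}
The torus.
\end{exam}

Let $X=G=(\bC^*)^n$. By Theorem \ref{level}(1), the connected stabilizer of a nonzero level is a one-dimensional subtorus. By Theorem \ref{level}(2) there is only one curve, since $\fg$ cannot move two orbits independently. Conversely, for a one-dimensional subtorus $Z$ and $C=Z$ we have $L=G$, $H=Z$ and $N_0=0$. So up to $G$ the nonzero levels are exactly the functionals $c\Res_Z$ with $c\in\bC^*$. In particular the central elements $t_i^{-1}dt_i$ act by a multiple of an integer vector, in agreement with \cite{P}.

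\begin{exam}
The spheres.
\end{exam}

Let $X=\{v\in\bC^{n+1}\,|\,(v,v)=1\}$ and $G=Spin_{n+1}$. By Theorem \ref{symm}, simple Harish-Chandra modules of nonzero level exist if and only if $n\geq3$. Call the intersection of $X$ with a nondegenerate plane a \emph{great circle}.

\begin{prop}
Every nonzero level has the form $\sum c_j\Res_{C_j}$, where $c_j\in\bC^*$ and the $C_j$ are great circles in mutually orthogonal planes. If $n$ is odd, every such functional is the level of a simple Harish-Chandra module.
\end{prop}
\begin{proof}
Use the notation of Theorem \ref{level}. Let $H$ act on $C_j$ through the character $\varepsilon$, and let $U_k\subseteq\bC^{n+1}$ be the $H$-eigenspace of weight $k\varepsilon$. Take $v\in C_j$ and write $v=\sum v_k$ with $v_k\in U_k$. Every $w\in\bigoplus U_k$ orthogonal to $v$ extends to an $H$-invariant vector field along $C_j$. So $w=xv$ for some $x\in\fg^H$, by Theorem \ref{level}(2). Since $x$ is skew and preserves each $U_k$, the vector $w$ is orthogonal to $v_0$ and to each $v_k+v_{-k}$. As this holds for all $w$, only one of these vectors is nonzero. Thus $v=v_k+v_{-k}$ with $k>0$, and $C_j$ is a great circle.

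Circles lying in different spaces $U_k\oplus U_{-k}$ are orthogonal. Two circles in the same space correspond to distinct rank one idempotents $\pi,\pi'\in\End U_k$. By Theorem \ref{level}(2), for each $x'\in\End U_k$ there is $x\in\End U_k$ with $[x,\pi]=[x',\pi]$ and $[x,\pi']=0$. Then
\[
\tr(x'[\pi,\pi'])=\tr([x,\pi]\pi')=-\tr(\pi[x,\pi'])=0.
\]
So $\pi$ and $\pi'$ commute. Hence $\pi\pi'=\pi'\pi=0$, and the planes are orthogonal.

Conversely, let $n$ be odd, and let $Z$ be a maximal torus preserving the given planes. Then $L=H=Z$ and $N=0$, so Theorem \ref{exist} applies. A vector fixed by a maximal torus has a closed orbit. Hence the resulting module has level $\chi$.
\end{proof}

\begin{exam}
Groups and other homogeneous spaces.
\end{exam}

By Theorem \ref{symm}, modules of nonzero level exist for every simply connected simple group with its two-sided action. They also exist for $SL_m/SO_m$ with $m\geq3$, and for the complexified quaternionic and octonionic projective spaces. Proposition \ref{unequal} applies to spaces which are not symmetric as well, such as $SL_m/SL_{m-1}$ with $m\geq3$. On the other hand, by Proposition \ref{obstr}(1), every simple Harish-Chandra module has level zero when $X$ is the complexification of a complex projective space, a complex Grassmannian or any other flag manifold.

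\end{document}
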